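# Strong distortion for endomorphism monoids and automorphism groups of Fraïssé limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka proved that the endomorphism monoids of certain Fraïssé limits are strongly distorted and have Sierpiński rank at most 3. We show that the rank is exactly 2. We then prove strong distortion for the group of units, with no pushouts, coproducts or homomorphism extension assumed. If a countable structure has a stationary weak independence relation, its automorphism group is a product of seven continuous homomorphic images of Aut(ℚ,<). The group therefore has a universal sequence of words, the Bergman property and automatic continuity. This applies to the random graph, the generic poset and the random tournament.

## 1. Introduction

Maps are composed from right to left. A sequence of words $(w_n)$ over a finite alphabet, without inverses, is *universal* for a semigroup $S$ if, for every sequence $(f_n)$ in $S$, the letters can be given values in $S$ so that $w_n=f_n$ for all $n$. We use three related notions.

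- The *Sierpiński rank* of $S$ is the least $m$ such that every countable subset lies in an $m$-generated subsemigroup.
- $S$ is *strongly distorted* if there are $m$ and $(\ell_n)$ such that every sequence $(f_n)$ can be written in terms of some $m$ elements, with $f_n$ a product of length at most $\ell_n$.
- $S$ has the *Bergman property* if every generating set generates $S$ by products of bounded length.

**Observation 1.** Suppose that $|S|>1$ and $S$ has an $m$-letter universal sequence. Then $S$ is strongly distorted and has Sierpiński rank at most $m$. Since $S^m$ maps onto $S^{\mathbb N}$, it is uncountable. So it has the Bergman property, as does every strongly distorted semigroup that is not finitely generated [MMR, Lemma 2.4].

### Previous results

Let $F$ be the limit of a Fraïssé class $\mathcal C$, and let $\overline{\mathcal C}$ be the class of countable structures with age contained in $\mathcal C$. Dolinka's hypotheses are:

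> **(D)** Amalgamated free sums over members of $\mathcal C$ exist in $\overline{\mathcal C}$; the class $\mathcal C$ has the one-point homomorphism extension property; and the coproduct of countably many copies of $F$ exists in $\overline{\mathcal C}$.

Building on an idea of Péresse, he proved that under (D) the monoid $\operatorname{End}(F)$ is strongly distorted, has Sierpiński rank at most 3, and has the Bergman property if it is not finitely generated [D, Theorem 4.2]. He asked whether the rank is 2 or 3 for the random graph and his other examples [D, Problem 4.8]. Kubiś and Mašulović [KM] obtained strong distortion, with rank at most 5, from a Katětov functor and additional retraction hypotheses.

For automorphism groups, Hyde, Jonušas, Mitchell and Péresse [HJMP] found a two-letter universal sequence for $\operatorname{Aut}(\mathbb Q,<)$, following Galvin's work on symmetric groups. They asked whether the automorphism group of the random graph has finite Sierpiński rank, or a universal sequence [HJMP, Question 1.9]. That group has the Bergman property and automatic continuity by the method of ample generics [KR]. Automatic continuity was lifted to its endomorphism monoid in [EJMPP].

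For the generic poset and the random tournament, the introduction of [KP] lists the Bergman property, automatic continuity and the small index property as open. A 2026 preprint of Lupini proves the small index property for the generic poset, as reported in [St].

### New results

Write $G=\operatorname{Aut}(F)$, and $G_X$ for the pointwise stabiliser of $X$. Juxtaposition of subsets of $F$ denotes union. All transformation monoids carry the topology of pointwise convergence on a discrete set.

Finite sets $A,B\subseteq F$ *glue over* a finite set $X$ if, whenever $f,g\in\operatorname{End}(F)$ agree on $X$, some endomorphism agrees with $f$ on $XA$ and with $g$ on $XB$. We say that $F$ has the *gluing property* if for all finite $A,B,X$ there is $\gamma\in G_X$ such that $\gamma A$ and $B$ glue over $X$. This follows from (D), by Lemma 2.

**Theorem A.** *Let $F$ be a Fraïssé limit with the gluing property, for instance one satisfying (D), and suppose $|\operatorname{End}(F)|>1$.*

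1. *The words $b^2ab^{n+2}a^2$ $(n\ge0)$ are universal for $\operatorname{End}(F)$. This monoid is strongly distorted, has the Bergman property, and has Sierpiński rank exactly 2.*
2. *There are $u,e\in\operatorname{End}(F)$ and a continuous map $\sigma:\operatorname{End}(F)\to G$ such that $f=u\,\sigma(f)\,e$ for all $f$.*
3. *Theorem B applies to $F$, and every homomorphism from $\operatorname{End}(F)$ to a second countable topological semigroup is continuous.*

**Theorem B.** *Let $F$ be a countable structure with a stationary weak independence relation. There are four continuous homomorphisms $\operatorname{Aut}(\mathbb Q,<)\to G$ whose images $H_1,\dots,H_4$ satisfy*
$$G=H_1H_2H_3H_4H_3H_2H_1 .$$
*Consequently:*

1. *$G$ has an eight-letter universal sequence. It is strongly distorted and has the Bergman property, even as a semigroup.*
2. *Every homomorphism from $G$ to a separable topological group is continuous.*
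3. *Every subgroup of index less than $2^{\aleph_0}$ is open.*

Theorem A sharpens Dolinka's theorem and solves his Problem 4.8. By A(2), strong distortion of the group implies strong distortion of the monoid. Thus B(1) gives a stronger form of his distortion result, under much weaker hypotheses.

Besides his examples, Theorem B covers all free amalgamation structures, their generic order expansions, the random tournament, and the generic structures with finitely many linear orders (see [TZ], [Li]). It answers the questions of [HJMP] about the random graph, and gives all three properties listed in [KP] for both structures. I know Lupini's preprint only through [St], so its overlap with the consequences of Theorem B may go beyond the small index property for the poset. I do not claim that the gluing property follows from the hypotheses of [KM].

**Methods.** Section 3 uses Péresse's packing idea, a reduction to two letters in the style of Banach, and versions of the universal homogeneous endomorphisms of [PP] and the homomorphism gluing of [EJMPP]. Section 4 is an Ehrenfeucht–Mostowski version of the Katětov construction. The use of Baire category for products in automorphism groups goes back to Lascar, Macpherson–Tent and Tent–Ziegler [TZ].

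We use the following published facts about $L=\operatorname{Aut}(\mathbb Q,<)$.

- $L$ has a two-letter universal sequence [HJMP].
- Every homomorphism from $L$ to a separable topological group is continuous [RS].
- Every subgroup of $L$ of index less than $2^{\aleph_0}$ is open [Tr].

## 2. Independence and gluing

A *stationary weak independence relation* (SWIR; see [Li]) is a ternary relation $A\perp_X B$ on finite subsets of $F$, with $X$ possibly empty, satisfying the following axioms.

- **(I)** If $A\perp_XB$ and $g\in G$, then $gA\perp_{gX}gB$.
- **(T)** $A\perp_XBC$ if and only if $A\perp_XB$ and $A\perp_{XB}C$. Likewise, $BC\perp_XA$ if and only if $B\perp_XA$ and $C\perp_{XB}A$.
- **(E)** For all $A,B,X$ there is $g\in G_X$ with $gA\perp_XB$.
- **(S)** Suppose that $g,g'\in G$ agree on $X$, that $A\perp_XB$, and that $gA\perp_{gX}g'B$. Then some element of $G$ agrees with $g$ on $XA$ and with $g'$ on $XB$.

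Axiom (S) is the usual stationarity axiom, written in terms of automorphisms. Symmetry is not assumed. In the random tournament, for example, $A\perp_XB$ means that $a\to b$ for all $a\in A\setminus X$ and $b\in B\setminus X$.

Independence passes to subsets of $A$ and $B$, by (T). It holds whenever $A\subseteq X$ or $B\subseteq X$, by (E) and (I). In (E) we may move $B$ instead of $A$, and the opposite relation $B\perp_XA$ is again a SWIR. For infinite $A$ or $B$, independence means independence of all finite subsets.

A *partial automorphism* or *partial endomorphism* will mean the restriction of an automorphism or endomorphism to a finite set. There are countably many of these. A map $F\to F$ whose finite restrictions are partial endomorphisms is an endomorphism. A permutation of $F$ whose finite restrictions are partial automorphisms is an automorphism.

**Lemma 2.** *Condition (D) implies the gluing property. If a Fraïssé limit has the gluing property, then "$A$ and $B$ glue over $X$" is a SWIR.*

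*Proof.* Assume (D). By [D, Proposition 3.8], every homomorphism from a finitely generated substructure of $F$ to $F$ extends to an endomorphism.

Let $X\ne\varnothing$. Form the amalgamated free sum of $\langle XA\rangle$ and $\langle XB\rangle$ over $\langle X\rangle$, and embed it in $F$ over $\langle XB\rangle$. By homogeneity, the resulting embedding of $\langle XA\rangle$ is the restriction of some $\gamma\in G_X$. Two endomorphisms that agree on $X$ induce a homomorphism from this sum to $F$, which extends to an endomorphism. So $\gamma A$ and $B$ glue over $X$.

If $X=\varnothing$, use instead the substructure of the coproduct generated by $A$ in the first summand and $B$ in the second. Embed it in $F$ over $\langle B\rangle$, obtaining $\gamma$ as before. Given $f$ and $g$, apply the coproduct property with $f\gamma$ on the first summand and $g$ on the others. Then restrict to this substructure and extend to $F$.

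For the second assertion, gluing is symmetric and invariant, and (E) is assumed. The forward implication in (T) is immediate. For the converse, let $f,g$ agree on $X$. Choose $h$ agreeing with $f$ on $XA$ and with $g$ on $XB$. Then glue $h$ on $XBA$ to $g$ on $XBC$.

In the situation of (S), gluing $g$ to $g'$ and $g^{-1}$ to $g'^{-1}$ gives two endomorphisms. They restrict to mutually inverse homomorphisms between $\langle XAB\rangle$ and $\langle g(XA)\cup g'(XB)\rangle$. Homogeneity extends this isomorphism to $F$. ∎

## 3. Endomorphism monoids

In this section $F$ satisfies the hypotheses of Theorem A. Call $h\in\operatorname{End}(F)$ *rich* if the following holds. Whenever $q$ is a partial endomorphism with domain $Y$ that agrees with $h$ on $X\subseteq Y$, there is $\gamma\in G_X$ with $h\gamma|_Y=q$.

**Lemma 3.** *There are $\iota_0,\iota_1,\ldots\in\operatorname{End}(F)$ such that, for every sequence $(f_n)$ in $\operatorname{End}(F)$, some rich $h$ satisfies $h\iota_n=f_n$ for all $n$. Moreover, $h$ can be chosen to depend continuously on $(f_n)$.*

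*Proof.* We first make a construction that does not depend on $(f_n)$. We maintain a finite set $D$ and partial automorphisms $p_n$ with ranges in $D$, all initially empty. Perform each of the following countably many tasks infinitely often.

1. Given $x\in F$, add $x$ to $D$.
2. Given $n$ and $x$, let $Z=\operatorname{dom}p_n$ and $Z'=Z\cup\{x\}$. Extend $p_n$ to $Z'$ so that $p_nZ'$ and $D$ glue over $p_nZ$. Then add $p_nZ'$ to $D$.
3. Given a partial endomorphism $q$ with domain $Y$, and $X\subseteq Y$, do nothing unless $X\subseteq D$. In that case choose $\gamma\in G_X$ such that $\gamma Y$ and $D$ glue over $X$, and add $\gamma Y$ to $D$.

The gluing property permits these choices. Let $\iota_n$ be the union of the successive maps $p_n$.

Given $(f_n)$, we define increasing partial endomorphisms $h$ on the successive sets $D$, maintaining $hp_n\subseteq f_n$. In task 2, extend $h$ by $f_np_n^{-1}$. In task 3, if $q$ agrees with $h$ on $X$, extend $h$ by $q\gamma^{-1}$. In both cases the union is a partial endomorphism, by gluing. In all other cases take the first extension to the new $D$ in a fixed list of partial endomorphisms.

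The limit $h$ satisfies $h\iota_n=f_n$, and task 3 makes it rich. Each stage depends on finitely many values of finitely many $f_n$, which gives continuity. ∎

*Proof of Theorem A(1).* Given $(f_n)$, apply Lemma 3 twice. First choose $h$ with
$$h\iota_0=\iota_2,\qquad h\iota_{n+2}=f_n\quad(n\ge0).$$
Then choose $b$ with
$$b\iota_1=h,\qquad b\iota_n=\iota_{n+1}\quad(n\ne1).$$
Put $a=\iota_0$. Then $b^2a=h$ and $b^2a^2=\iota_2$, so
$$b^2ab^{n+2}a^2=hb^n\iota_2=h\iota_{n+2}=f_n .$$

By Observation 1, it remains to exclude rank 1. In that case the monoid would be commutative. Choosing $h$ with $h\iota_0=h\iota_1=1$ would give $\iota_0=\iota_0h\iota_1=\iota_1$. This contradicts Lemma 3 for a sequence with $f_0\ne f_1$. ∎

*Proof of Theorem A(2).* Fix a rich $u$, and let $h$ be any rich endomorphism. Consider the partial automorphisms $s$ with $us\subseteq h$. The empty map is one of them.

Let $s=\gamma|_X$ be such a map, with $\gamma\in G$, and let $Y\supseteq X$ be finite. The map $h\gamma^{-1}$ agrees with $u$ on $\gamma X$. Richness of $u$ gives $\delta\in G_{\gamma X}$ with $u\delta\gamma=h$ on $Y$. Thus $s$ extends to domain $Y$. Symmetrically, richness of $h$ lets us enlarge the range of $s$.

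Back-and-forth now gives $g(h)\in G$ with $u\,g(h)=h$. At each step choose the first suitable extension in a fixed list. Each choice depends on finitely many values of $h$, so $g(h)$ is continuous in $h$.

Let $h_f$ be given by Lemma 3 for the constant sequence $f$. Take $e=\iota_0$ and $\sigma(f)=g(h_f)$. ∎

## 4. An action of Aut(ℚ,<)

In Sections 4 and 5, $F$ is any countable structure with a SWIR.

**Lemma 4.** *There are a continuous homomorphism $\alpha:L\to G$ and sets $A_1\subseteq A_2\subseteq\cdots$ with union $F$ such that:*

*(a) For every identity neighbourhood $V$ in $L$ and all sufficiently large $n$, each finite subset of $F$ is mapped into $A_n$ by some element of $\alpha(V)$.*

*(b) For all finite $X\subseteq A_n$ and $Y\subseteq F$ there is $g\in G_X$ with $A_n\perp_X gY$.*

*Proof.* Order the finite subsets of $\mathbb Q$ by putting $R\prec S$ if the largest element of their symmetric difference lies in $S$. This is an $L$-invariant linear order. Both $R\subsetneq S$ and $\max R<\max S$ imply $R\prec S$.

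A *complex* is a finite collection of nonempty finite subsets of $\mathbb Q$ that is closed under nonempty subsets. Let $\Delta S$ be the complex of nonempty subsets of $S$, and put $\partial S=\Delta S\setminus\{S\}$ and $[n]=\{1,\dots,n\}$.

We consider families $y=(y_S)$ of finite tuples from $F$, indexed by a complex. Two families are *conjugate* if one element of $G$ carries the first to the second. Let $y_{\partial S}$ be the set of entries of the $y_R$ with $R\in\partial S$. Let $y_{\prec S}$ be the set of entries of the $y_R$ with $R\prec S$ in the complex.

*Step 1: a template.* We shall define tuples $z_R$ for all nonempty finite sets $R$ of positive integers. Call a family $y$ *admissible* if, for every $S$ in its complex:

- (i) $y|_{\Delta S}$ is conjugate to $z|_{\Delta[k]}$, where $k=|S|$ and indices are matched by the increasing bijection;
- (ii) $y_{\prec S}\perp_{y_{\partial S}}y_S$.

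Admissibility is preserved by conjugation, by increasing relabelling, and by restriction to subcomplexes.

*Claim.* If $z$ is defined and admissible on $\Delta[n]$, then every complex whose members have size at most $n$ carries an admissible family, unique up to conjugacy.

We use induction on the number of members, the empty complex being trivial. Remove the $\prec$-last member $S$, and take an admissible family $y$ on the remaining complex. By the induction hypothesis, $y|_{\partial S}$ is conjugate to $z|_{\partial[k]}$, where $k=|S|$. Hence there is a tuple $y_S$ satisfying (i), and it is unique up to the pointwise stabiliser of $y_{\partial S}$. By (E) it can be chosen to satisfy (ii). By (S), two such choices are conjugate by an automorphism fixing all the other tuples. This proves the claim.

List all pairs $(X_n,b_n)$, $n\geq1$, consisting of a finite subset and a finite tuple of $F$, with each pair occurring infinitely often. Suppose that $z$ is admissible on $\Delta[n-1]$. By the claim, it extends to an admissible family on $\partial[n]$. Use (E) to choose
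$$z_{[n]}\in G_{X_n}b_n\quad\text{with}\quad z_{\partial[n]}\perp_{X_n}z_{[n]}.\tag{1}$$
The set $[n]$ is last in $\Delta[n]$, and conditions (i) and (ii) are trivial for it. So $z$ is admissible on $\Delta[n]$, and the recursion continues.

*Step 2: a copy of $F$.* Exhaust $\mathbb Q$ by finite sets. The claim gives a family $(y_S)$, indexed by all nonempty finite $S\subseteq\mathbb Q$, that is admissible on every complex. Let $M$ be the set of all its entries. Let $M_n$ be the set of entries of the $y_S$ with $\max S<n$. We show:

> (∗) For every finite $X\subseteq M_n$ and every finite tuple $b$ from $F$, some $b'\in G_Xb$ has its entries in $M$ and satisfies $M_n\perp_Xb'$.

Choose $S$ with $\max S<n$ such that $X$ consists of entries of $y|_{\Delta S}$. Let $\gamma\in G$ carry this family to $z|_{\Delta[|S|]}$. Choose $k>|S|$ with $(X_k,b_k)=(\gamma X,\gamma b)$. Enlarge $S$ to a set $T$ of size $k$ by adding rationals greater than $n$.

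An automorphism carrying $y|_{\Delta T}$ to $z|_{\Delta[k]}$ agrees with $\gamma$ on $X$, because $S$ is an initial segment of $T$. Pulling back (1), we obtain
$$y_T\in G_Xb,\qquad X\subseteq y_{\partial T},\qquad y_{\partial T}\perp_Xy_T .$$
Every $R$ with $\max R<n$ precedes $T$, so (ii) gives $M_n\perp_{y_{\partial T}}y_T$. By (T), $M_n\perp_Xy_T$. This proves (∗).

By (∗) and back-and-forth, there is a bijection $\theta:F\to M$ whose finite restrictions are partial automorphisms. It preserves and reflects independence. Put $A_n=\theta^{-1}M_n$. Then (∗) gives (b).

*Step 3: the action.* Let $h\in L$. The families $(y_S)$ and $(y_{hS})$ are conjugate on each complex, by the claim. Thus $y_S\mapsto y_{hS}$, applied entry by entry, is a well-defined map $\hat h:M\to M$ whose finite restrictions are partial automorphisms. These maps form an action of $L$ on $M$.

Put $\alpha(h)=\theta^{-1}\hat h\theta\in G$. The pointwise stabiliser $L_S$ fixes $y_S$, so $\alpha$ is continuous. Finally, suppose that $L_T\subseteq V$ for a finite set $T\subseteq(-\infty,n)$. Every finite subset of $\mathbb Q$ can be moved below $n$ by an element of $L_T$. This gives (a). ∎

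Apply Lemma 4 also to the opposite SWIR. We get $\beta:L\to G$ and an increasing sequence $(B_n)$ with union $F$, satisfying (a) and

*(b′) For all finite $X\subseteq B_n$ and $Y\subseteq F$ there is $g\in G_X$ with $gY\perp_XB_n$.*

## 5. The factorisation

We shall find $c_0,d_1,d_2\in G$ such that
$$P=\alpha(L)\,d_2^{-1}\,\beta(L)\,c_0\,\beta(L)\,d_1\,\alpha(L)$$
is comeagre. The outer factors will move a finite set and its desired image into a flexible position. The middle factors will then match the two.

Let $\mathcal V$ be the countable family of pointwise stabilisers in $L$ of finite sets. It includes $L$ itself. For $V\in\mathcal V$ and finite $X,Y\subseteq F$, say that $Y$ is *$V$-free over $X$* if for every finite $W\subseteq F$ there is $t\in\beta(V)\cap G_X$ with $tY\perp_XW$.

Call $c\in G$ *good* if the following holds for all such $V,X,Y$ and all $g\in G$:

> If $g$ agrees with $c$ on $X$, the set $Y$ is $V$-free over $X$, and $gY$ is $V$-free over $gX$, then some element of $\beta(V)\,c\,\beta(V)$ agrees with $g$ on $Y$.

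**Lemma 5.** *The good elements form a comeagre subset of $G$.*

*Proof.* Fix $V,X,Y$ and $g|_{XY}$ satisfying the two freeness conditions. There are countably many such choices. The set of $c$ that either differ from $g$ on $X$ or satisfy the conclusion is open. We show that it is dense.

Let $c'$ agree with $g$ on $X$, and let $W$ be finite. Choose $s\in\beta(V)\cap G_X$ and $t\in\beta(V)\cap G_{gX}$ with
$$sY\perp_XW,\qquad tgY\perp_{gX}c'W .$$
The maps $tgs^{-1}$ and $c'$ agree on $X$. By (S), some $c$ agrees with $tgs^{-1}$ on $sY$ and with $c'$ on $W$. Then $t^{-1}cs$ agrees with $g$ on $Y$. ∎

Fix a countable dense subgroup $L_0$ of $L$. By Lemma 5 we can choose $c_0$ such that every element of the countable set $C=\beta(L_0)c_0\beta(L_0)$ is good.

**Lemma 6.** *There are $d_1,d_2\in G$ such that for each $(c,V)\in C\times\mathcal V$ there are finite sets $X_1$ and $X_2=cX_1$ with the following property.*

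> *For $i=1,2$ and every finite $Y\subseteq F$, there is $a\in\alpha(V)$ fixing $d_i^{-1}X_i$ pointwise such that $d_iaY$ is $V$-free over $X_i$.*

*For the pair $(c_0,L)$ we may take $X_1=X_2=\varnothing$.*

*Proof.* A *condition* is a pair $(p,n)$, where $p$ is a partial automorphism with domain $Z\subseteq A_n$ and range $X\subseteq B_n$. A condition $(p',n')$, with range $X'$, *extends* $(p,n)$ if $p'\supseteq p$, $n'\ge n$, and
$$dA\perp_{X'}B\ \Longrightarrow\ dA\perp_XB\tag{2}$$
for all $d\in G$ extending $p'$ and all finite $A\subseteq A_n$, $B\subseteq B_n$. Extension is transitive, and merely increasing $n$ gives an extension. We need two further ways of extending a condition.

*Enlarging the domain to a given finite $Z'\supseteq Z$.* By (b′), choose $p'\supseteq p$ with domain $Z'$ whose range satisfies $X'\perp_XB_n$. Then (2) follows from the second half of (T). Take $n'$ large enough.

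*Enlarging the range to a given finite $X'\supseteq X$.* By (b), choose $p'\supseteq p$ with range $X'$ whose domain satisfies $A_n\perp_ZZ'$. Every $d\in G$ extending $p'$ then satisfies $dA_n\perp_XX'$. So (2) follows from the first half of (T). Again take $n'$ large enough.

We build two chains of conditions, one for each $i$. Enumerate $C\times\mathcal V$ in an infinite list beginning with $(c_0,L)$. At the first stage use the empty maps. At a later stage, belonging to $(c,V)$, first put the next point of $F$ into both domains and both ranges. Then choose a finite set
$$X_1\supseteq\operatorname{ran}p_1\cup c^{-1}(\operatorname{ran}p_2),$$
and extend the conditions so that their ranges are exactly $X_1$ and $X_2=cX_1$.

End every stage, including the first, by increasing $n$ in each condition. Make it so large that (a) holds for $\alpha$ with the neighbourhood $V\cap\alpha^{-1}(G_Z)$, and for $\beta$ with the neighbourhood $V\cap\beta^{-1}(G_X)$. Here $Z$ and $X$ are the current domain and range.

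The union of the maps in the $i$th chain is an automorphism $d_i$. Every condition $(p,n)$ in that chain, with range $X$, satisfies
$$d_iA_n\perp_XB_n.\tag{3}$$
Indeed, let $A\subseteq A_n$ and $B\subseteq B_n$ be finite. Some later range $X'$ contains $B$. So $d_iA\perp_{X'}B$ holds trivially, and (2) applies.

Now take the condition at the end of a stage for $(c,V)$, with range $X_i$ and domain $Z=d_i^{-1}X_i$. Given $Y$, choose $a\in\alpha(V)\cap G_Z$ with $aY\subseteq A_n$. Given a finite $W$, choose $t\in\beta(V)\cap G_{X_i}$ with $tW\subseteq B_n$. By (3), $d_iaY\perp_{X_i}tW$, and hence $t^{-1}d_iaY\perp_{X_i}W$. Thus $d_iaY$ is $V$-free over $X_i$. ∎

**Lemma 7.** *For each $(c,V)\in C\times\mathcal V$, the set*
$$E(c,V)=\alpha(V)\,d_2^{-1}\,\beta(V)\,c\,\beta(V)\,d_1\,\alpha(V)$$
*is somewhere dense in $G$. The set $P=E(c_0,L)$ is dense.*

*Proof.* Take $X_1,X_2$ from Lemma 6. We show that the closure of $E(c,V)$ contains every $g\in G$ agreeing with $d_2^{-1}cd_1$ on $d_1^{-1}X_1$. These $g$ form a nonempty open set, which is all of $G$ if $X_1=\varnothing$.

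Let $Y$ be finite. Choose $a_i\in\alpha(V)$ fixing $d_i^{-1}X_i$ pointwise, such that $d_1a_1Y$ is $V$-free over $X_1$ and $d_2a_2gY$ is $V$-free over $X_2$. The automorphism
$$g'=d_2a_2\,g\,a_1^{-1}d_1^{-1}$$
agrees with $c$ on $X_1$, and maps $d_1a_1Y$ onto $d_2a_2gY$. Since $c$ is good, some $w\in\beta(V)c\beta(V)$ agrees with $g'$ on $d_1a_1Y$. Then $a_2^{-1}d_2^{-1}wd_1a_1$ lies in $E(c,V)$ and agrees with $g$ on $Y$. ∎

*Proof of the factorisation in Theorem B.* The set $P$ is the image of the continuous map $\Phi:L^4\to G$ given by
$$\Phi(h_1,h_2,h_3,h_4)=\alpha(h_4)\,d_2^{-1}\,\beta(h_3)\,c_0\,\beta(h_2)\,d_1\,\alpha(h_1).$$
Every nonempty open subset of $L^4$ contains a set $Vh_1\times h_2V\times Vh_3\times h_4V$, with $V\in\mathcal V$ and all $h_j\in L_0$. The image of this set is $\alpha(h_4)E(c,V)\alpha(h_1)$, where $c=\beta(h_3)c_0\beta(h_2)\in C$. By Lemma 7 it is somewhere dense. Hence preimages under $\Phi$ of closed nowhere dense sets are nowhere dense, and preimages of meagre sets are meagre.

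Let $O\subseteq G$ be nonempty and open. Since $P$ is dense, $\Phi^{-1}(P\cap O)=\Phi^{-1}(O)$ is nonempty and open. So $P\cap O$ is not meagre. The set $P$ is analytic and therefore has the Baire property [Ke, Theorem 21.6]. It follows that $P$ is comeagre. Thus $Pg\cap P\neq\varnothing$ for every $g\in G$, and $G=P^{-1}P$.

Put $t=d_2^{-1}c_0d_1$ and
$$H_1=\alpha(L),\quad H_2=d_1^{-1}\beta(L)d_1,\quad H_3=(c_0d_1)^{-1}\beta(L)c_0d_1,\quad H_4=t^{-1}\alpha(L)t .$$
Then $P=tH_4H_3H_2H_1$, so $G=H_1H_2H_3H_4H_3H_2H_1$. ∎

## 6. Consequences

Let $\rho_i:L\to H_i$ be the continuous surjections just constructed, and put $(i_1,\dots,i_7)=(1,2,3,4,3,2,1)$. The map
$$\Psi:L^7\to G,\qquad\Psi(h_1,\dots,h_7)=\rho_{i_1}(h_1)\cdots\rho_{i_7}(h_7),$$
is continuous and surjective.

*Proof of B(1).* Let $(v_m)_{m\ge1}$ be a two-letter universal sequence for $L$. Given $(g_k)_{k\ge0}$ in $G$, write $g_k=\Psi(h_{7k+1},\dots,h_{7k+7})$. Choose $r,s\in L$ with $v_m(r,s)=h_m$ for all $m$. Then
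$$g_k=\prod_{j=1}^7v_{7k+j}\bigl(\rho_{i_j}(r),\rho_{i_j}(s)\bigr).$$
These words in eight letters do not depend on $(g_k)$. Observation 1 gives the remaining assertions, which are obvious if $G$ is trivial. ∎

*Proof of B(2).* Let $\pi$ be a homomorphism from $G$ to a separable topological group. Each $\pi\rho_i$ is continuous by [RS], so $\pi\Psi$ is continuous. For every open set $U$, the set
$$\pi^{-1}(U)=\Psi\bigl((\pi\Psi)^{-1}(U)\bigr)$$
is therefore analytic. So $\pi$ is Baire measurable, and hence continuous [Ke, Theorem 9.10]. ∎

*Proof of B(3).* Let $K\le G$ have index less than $2^{\aleph_0}$. Each $\rho_i$ gives an action of $L$ on $G/K$. Its point stabilisers are open by [Tr], so its orbits are countable. The factorisation then shows that $G/K$ is countable. By B(2), the action $G\to\operatorname{Sym}(G/K)$ is continuous, so $K$ is open. ∎

*Proof of A(3).* Theorem B applies by Lemma 2. Let $\pi:\operatorname{End}(F)\to T$ be a homomorphism to a second countable topological semigroup. On the group $\pi(G)$, the sets $U\cap W^{-1}$, with $U,W$ relatively open, form a base for a second countable group topology. It refines the subspace topology, so $\pi|_G$ is continuous by B(2). (If this topology is not Hausdorff, apply B(2) to its Hausdorff quotient.) By A(2),
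$$\pi(f)=\pi(u)\,\pi(\sigma(f))\,\pi(e),$$
which is continuous in $f$. ∎

## 7. Why Theorem B concerns the group

A SWIR alone does not give the Bergman property for the whole endomorphism monoid.

**Proposition 8.** *Let $F$ be the random tournament, or the generic $K_n$-free graph with $n\ge3$. Then $\operatorname{End}(F)$ does not have the Bergman property.*

*Proof.* Every endomorphism $f$ is an embedding. This is clear for the tournament. In the graph, distinct nonadjacent vertices $x,y$ have an $(n-2)$-clique in their common neighbourhood, so $f(x)$ and $f(y)$ are not adjacent. Applying this to $y$ and a vertex $z\neq y$ adjacent to $x$ but not to $y$ shows also that $f(x)\ne f(y)$.

Hence $\delta(f)=|F\setminus f(F)|$ satisfies $\delta(fg)=\delta(f)+\delta(g)$. For every $x$, the extension axioms give an embedding $e_x$ with image $F\setminus\{x\}$. If $2\le\delta(f)<\infty$ and $x\notin f(F)$, then $f=e_x(e_x^{-1}f)$, and the second factor has smaller $\delta$. So the maps with $\delta\in\{0,1,\infty\}$ generate $\operatorname{End}(F)$. But $e_x^m$ is not a product of fewer than $m$ of them. ∎
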